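# Ultimate Sensitivity of a Point Source Interferometer Employing Entangled Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the best acceleration and rotation sensitivity obtainable from one image of a point source interferometer, when the atoms may be entangled arbitrarily and the acceleration phase is not known in advance. For many atoms per pixel, the optimal information per atom is the fringe average of $F_1/(1-F_1)$, where $F_1$ is the Fisher information of a single atom. For $N$ atoms and fringe contrast $c$, the minimum phase variance is $2(1-c^2)/(Nc^2)$. This is below the known value for uncorrelated atoms by a factor that diverges as $c\to1$, and it is exactly twice the known general lower bound. Locally spin-squeezed atoms attain the limit for the acceleration and both rotation components at once, without feedback.

## 1. Introduction

An inertial navigator must track acceleration and rotation together, often without knowing either beforehand. The point source interferometer (PSI) [1,2] suits this task. Rotation sets the wavevector $\mathbf k_\Omega$ of the fringes across an expanding cloud, and acceleration sets their phase $\phi_a$, so no lock to the middle of a fringe is needed. Li, Kovachy, Bonacum and Shahriar [3] analyzed a least-squares fit to such an image. For $N$ uncorrelated atoms, contrast $c$, rms cloud size $\sigma_f$ and many fringes, they found

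$$\Delta\phi_a^2=\sigma_f^2\,\Delta k_\Omega^2=\frac{4-c^2}{2Nc^2}. \tag{1}$$

A maximum-likelihood fit replaces the right side by $1/[N(1-\sqrt{1-c^2})]$; see, for example, Ref. [4]. Squeezing the atomic motion [5] can improve $\sigma_f$ and $c$. Neither method goes below the shot-noise level $1/N$.

Entanglement can do so. Chwedeńczuk et al. [6] showed that a fit to the spatial fringes of one squeezed ensemble beats shot noise at every phase, with an uncertainty scaling as well as $N^{-2/3}$. Corgier et al. [7] found the same exponent for two interferometers with large common phase noise. Squeezing of several spatial modes has also been studied [8,9]. On the other side, independent dephasing or readout errors impose $\Delta\phi^2\ge(1-c^2)/(Nc^2)$ for every state [10–12]. Squeezed states reach this bound at a known operating point [12,13], and an unknown phase costs nothing asymptotically if arbitrary measurements are allowed [14]. A PSI, however, uses a fixed population measurement at an unknown phase. To our knowledge, the optimum over all states has not been found for this situation.

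Here we find it for the pixel model of Ref. [3], extended to entangled atoms and general independent readout errors. The result is

$$\Delta\phi_a^2=\sigma_f^2\,\Delta k_\Omega^2=\frac{1}{\kappa N},\qquad \kappa=\frac1{2\pi}\int_0^{2\pi}\frac{F_1(\phi)}{1-F_1(\phi)}\,d\phi , \tag{2}$$

where $F_1(\phi)$ is the Fisher information of one atom at phase $\phi$. For the readout of Ref. [3], the numerator $4-c^2$ in Eq. (1) becomes $4-4c^2$. The principal new step is the proof that no state and no estimator can do better.

The paper proceeds as follows. Sec. 2 defines the model. Sec. 3 derives the limit, and Sec. 4 shows how to attain it. Sec. 5 evaluates it for finite contrast and atom loss. Sec. 6 treats imperfect registration between the entanglement and the pixels, and Sec. 7 concludes. The Appendix contains two calculations with collective spins.

## 2. Model of the signal image of a PSI employing entangled atoms

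Let pixel $l$, located at $\mathbf r_l=(x_l,y_l)$, receive $N_l=f_lN$ atoms. As in Ref. [3], these atoms acquire the phase

$$\phi_l=\phi_a+\mathbf k_\Omega\cdot\mathbf r_l=\mathbf u_l\cdot\boldsymbol\theta,\qquad \mathbf u_l=(1,x_l,y_l),\quad \boldsymbol\theta=(\phi_a,k_x,k_y). \tag{3}$$

With large momentum transfer (LMT) $\hbar k_t$ and pulse separation $T$, one has $\phi_a=k_taT^2$ and $k_\Omega=k_t\Omega T$, where $\Omega$ is the transverse rotation rate. We center the coordinates on the cloud and take it to be isotropic, so that

$$U\equiv\sum_lf_l\mathbf u_l\mathbf u_l^{\mathsf T}=\mathrm{diag}(1,\sigma_f^2,\sigma_f^2).$$

Limits $N\to\infty$ are taken with the pixels and the fractions $f_l>0$ fixed. An overbar denotes the average over a full period of the phase.

Each atom is a pseudospin, and the input is any $N$-atom density operator that does not depend on $\phi_a$. It may be entangled within and between pixels. For atom $i$ in pixel $l$, define

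$$X_i=\sigma_x^{i}\cos\phi_l+\sigma_y^{i}\sin\phi_l,\qquad Y_i=\partial X_i/\partial\phi_l . \tag{4}$$

An ideal interferometer measures $X_i$, with result $s_i=\pm1$. The real device records an outcome $\omega_i$ from a finite set with probability $q_{s_i}(\omega_i)$, independently for each atom. We assume that $q_+\ne q_-$ and that all these probabilities are at least $q_{\min}>0$. The image consists of the number of times each outcome occurs in each pixel.

The main example is contrast $c<1$ with survival probability $\eta$:

$$q_s(\pm)=\tfrac{\eta}{2}(1\pm cs),\qquad q_s(\text{lost})=1-\eta . \tag{5}$$

This describes independent dephasing and loss. For $\eta=1$ the last outcome is omitted, and uncorrelated atoms polarized along $x$ give the binomial model of Ref. [3].

We next introduce some single-atom quantities. Put $d=(q_+-q_-)/2$, and for $|m|\le1$ put $q_m=(q_++q_-)/2+md$. Then

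$$I(m)=\sum_\omega\frac{d(\omega)^2}{q_m(\omega)},\qquad F_1(\phi)=\sin^2\!\phi\;I(\cos\phi). \tag{6}$$

For a real function $h(\omega)$, define its response and its readout noise by

$$D(h)=\sum_\omega d(\omega)h(\omega),\qquad Q_m(h)=\frac{1+m}{2}\,\mathrm{Var}_+h+\frac{1-m}{2}\,\mathrm{Var}_-h ,$$

where $\mathrm{Var}_\pm$ is the variance under $q_\pm$. The variance of $h$ under $q_m$ equals $Q_m(h)+(1-m^2)D(h)^2$. By the Cauchy–Schwarz inequality, $D(h)^2$ is at most $I(m)$ times this variance, with equality for $h=d/q_m$. Maximizing over nonconstant $h$ therefore gives

$$\Lambda(m)\equiv\max_h\frac{D(h)^2}{Q_m(h)}=\frac{I(m)}{1-(1-m^2)I(m)} . \tag{7}$$

Since $Q_m(h)>0$ for nonconstant $h$, the function $\Lambda$ is smooth and positive on $[-1,1]$. The constant in Eq. (2) is $\kappa=\overline{\sin^2\!\phi\,\Lambda(\cos\phi)}$.

## 3. Limit on acceleration and rotation sensitivity for an arbitrary entangled state

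We compare the response of an arbitrary real function $G$ of the image with its noise. Let $g(s)=E[G\,|\,s]$, where $s=(s_1,\dots,s_N)$. This function is linear in each $s_i$, so $g_i=\partial g/\partial s_i$ does not depend on $s_i$. The mean of $G$ is the quantum expectation $\langle g(X)\rangle$. Its derivative along a direction $\mathbf v$ in parameter space is

$$\partial_{\mathbf v}E[G]=\sum_l(\mathbf v\cdot\mathbf u_l)\,S_l,\qquad S_l=\sum_{i\in l}\langle Y_i\,g_i(X)\rangle . \tag{8}$$

For fixed $s$, the outcomes $\omega_i$ are independent. The Hoeffding decomposition [15] then writes $G$ as a sum of mutually orthogonal components, one for each subset of the atoms. Let $A_l(s)$ be the total variance of the one-atom components in pixel $l$. Let $B_l(s)$ be the total variance of the two-atom components with both atoms in that pixel. Discarding all other sources of variance gives

$$\mathrm{Var}\,G\ge\sum_l\langle A_l(X)+B_l(X)\rangle . \tag{9}$$

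Consider one pixel, drop its label, and write $n=N_l$. For the given $s$, let $n_\pm=n\mu_\pm$ atoms have $s_i=\pm1$, and put $m=\mu_+-\mu_-$. Suppose first that both signs occur. Choose atoms $i,j$ in the pixel with $s_i=+1$ and $s_j=-1$, and define

$$H(\omega,\omega')=E[G\,|\,s,\ \omega_i=\omega,\ \omega_j=\omega'].$$

Because the camera only counts atoms, $H$ is symmetric and is the same for every such pair. The conditional mean of $G$ given the outcome of one atom of sign $\pm$ is thus

$$h_\pm(\omega)=\sum_{\omega'}H(\omega,\omega')\,q_\mp(\omega').$$

Let $H_2$ be the two-atom component of $H$, and let $\|H_2\|$ be its rms value under $q_+\times q_-$. We then have

$$g_i=D(h_{s_i}),\qquad A=n_+\mathrm{Var}_+h_++n_-\mathrm{Var}_-h_-,\qquad B\ge n_+n_-\|H_2\|^2 . \tag{10}$$

The key observation is that $h_+$ and $h_-$ cannot differ without creating two-atom noise. Their difference is

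$$e(\omega)\equiv h_+(\omega)-h_-(\omega)=-2\sum_{\omega'}H(\omega,\omega')\,d(\omega').$$

Now $H-H_2$ is a function of $\omega$ plus a function of $\omega'$, and $\sum d=0$. Replacing $H$ by $H_2$ therefore changes $e$ only by a constant. Moreover, $\sum|d|\le1$ and $\max|H_2|\le\|H_2\|/q_{\min}$. With $C=2/q_{\min}$, it follows that

$$\mathrm{Var}_\pm e\le C^2\|H_2\|^2,\qquad D(e)^2\le C^2\|H_2\|^2 . \tag{11}$$

Set $h=\mu_+h_++\mu_-h_-$, so that $h=h_+-\mu_-e=h_-+\mu_+e$. The pixel average of the $g_i$ is $\hat g=D(h)$. The triangle inequality, together with Eqs. (10) and (11), gives

$$\sqrt{nQ_m(h)}\le\sqrt A+\left(n_+\mu_-^2\mathrm{Var}_+e+n_-\mu_+^2\mathrm{Var}_-e\right)^{1/2}\le\sqrt A+C\sqrt{B/n}.$$

Using Eq. (7) and the identity $\sum_i(g_i-\hat g)^2=n\mu_+\mu_-D(e)^2$, we obtain

$$\frac{n\hat g^2}{\Lambda(m)}\le\left(1+\frac{C^2}{n}\right)(A+B),\qquad \sum_i(g_i-\hat g)^2\le\frac{C^2B}{n}. \tag{12}$$

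If only one sign occurs, all the $g_i$ are equal and $A=nQ_m(h)$, with $h$ the one-atom conditional mean. Equation (12) then follows directly from Eq. (7). It therefore holds for every $s$, and so holds as an operator inequality when $s_i$ is replaced by $X_i$.

Let $\hat X$ and $\hat Y$ be the pixel averages of $X_i$ and $Y_i$. We split the response of the pixel as

$$S=n\langle\hat Y\hat g\rangle+\sum_i\langle Y_i(g_i-\hat g)\rangle .$$

We apply the Cauchy–Schwarz inequality to each term, writing $\hat Y\hat g=(\hat Y\Lambda^{1/2})(\Lambda^{-1/2}\hat g)$ with $\Lambda=\Lambda(\hat X)$ in the first and using $Y_i^2=1$ in the second. Equation (12) then yields

$$|S|\le\left[\sqrt{(n+C^2)\,\langle\hat Y\Lambda(\hat X)\hat Y\rangle}+C\right]\sqrt{\langle A+B\rangle}. \tag{13}$$

We insert this in Eq. (8), apply the Cauchy–Schwarz inequality to the sum over pixels, and use Eq. (9). Finally, we choose $G$ to be the derivative of the log-likelihood along $\mathbf v$, frozen at the point $\boldsymbol\theta$. For this choice both $\partial_{\mathbf v}E[G]$ and $\mathrm{Var}\,G$ equal $\mathbf v^{\mathsf T}F\mathbf v$, where $F$ is the Fisher information matrix of the image. Since $\Lambda$ is bounded,

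$$\mathbf v^{\mathsf T}F\mathbf v\le\sum_l(\mathbf v\cdot\mathbf u_l)^2\left[N_l\,\langle\hat Y_l\Lambda(\hat X_l)\hat Y_l\rangle+C'\sqrt{N_l}\right], \tag{14}$$

where $C'$ depends only on $q_\pm$.

It remains to average over $\phi_a$. The Appendix shows that the phase average of the operator $\hat Y\Lambda(\hat X)\hat Y$ is at most $\kappa+o(1)$ as $n\to\infty$. Therefore, **for every input state and every $\mathbf k_\Omega$,**

$$\overline F\le\sum_lN_l\,[\kappa+\epsilon(N_l)]\,\mathbf u_l\mathbf u_l^{\mathsf T}=N[\kappa+o(1)]\,U . \tag{15}$$

Here $\epsilon(n)$ is bounded, tends to zero, and depends only on $q_\pm$. Fisher information is convex, so the final bound also holds for random pixel occupations with means $f_lN$, provided their distribution does not depend on $\boldsymbol\theta$.

Equation (15) limits biased as well as unbiased estimators. Take $\phi_a$ to be uniformly distributed, and let $\delta\in(-\pi,\pi]$ be the error of any estimate of it. If $p$ is the likelihood, integration by parts around the circle gives

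$$E[\cos\delta]=E[\sin\delta\;\partial_{\phi_a}\ln p].$$

The left side is at least $1-E[\delta^2]/2$, and the right side is at most $(E[\delta^2]\,\overline F_{aa})^{1/2}$. Hence $E[\delta^2]\ge1/(\overline F_{aa}+1)$.

For rotation, give $k_x$ any smooth prior of compact support with finite Fisher information $J_0$. The van Trees inequality [16] states that the mean squared error is at least $1/(E[F_{xx}]+J_0)$. The mean squared errors of all estimators thus obey

$$\Delta\phi_a^2\ge\frac{1-o(1)}{\kappa N},\qquad \Delta k_{x,y}^2\ge\frac{1-o(1)}{\kappa N\sigma_f^2}. \tag{16}$$

These are bounds on average errors, so they also bound worst-case errors.

## 4. Attaining the limit with locally squeezed atoms

We now prepare the atoms of each pixel in a spin-squeezed state, independently of the other pixels. For $n$ atoms, let $\Sigma_{x,y}=\sum_i\sigma^i_{x,y}$, $P=\langle\Sigma_x\rangle/n$ and $V_{x,y}=\mathrm{Var}(\Sigma_{x,y})/n$. The Appendix constructs a state, independent of $\boldsymbol\theta$, for which $\langle\hat X\rangle=P\cos\phi$ and

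$$\begin{gathered}P\ge1-4n^{-2/3},\qquad \langle(\hat X-\langle\hat X\rangle)^4\rangle=O(n^{-4/3}),\\ V(\phi)\equiv n\,\mathrm{Var}\hat X=V_x\cos^2\phi+V_y\sin^2\phi\le6n^{-1/3}.\end{gathered} \tag{17}$$

Let $\nu_l(\omega)$ be the observed outcome frequencies in pixel $l$, and put $m_l=P_l\cos\phi_l$. Conditioning on $s$ gives, for any $h$,

$$N_l\,\mathrm{Var}\Big[\sum_\omega h(\omega)\nu_l(\omega)\Big]=Q_{m_l}(h)+D(h)^2V(\phi_l). \tag{18}$$

We choose the weight that is optimal in Eq. (7), and define

$$\zeta_l=\frac1{I(m_l)}\sum_\omega\frac{d(\omega)}{q_{m_l}(\omega)}\,\nu_l(\omega),\qquad M=\sum_lN_l\Lambda(m_l)\,\nabla m_l\nabla m_l^{\mathsf T},$$

where $\nabla$ acts on $\boldsymbol\theta$. When $\zeta_l$ is evaluated at a trial value of $m_l$, its mean is the true value minus the trial value. At the true value, its variance is $[1/\Lambda(m_l)+V(\phi_l)]/N_l$.

Consider the statistic $G=\sum_lN_l\Lambda(m_l)(\partial_{\mathbf v}m_l)\zeta_l$, with its coefficients frozen at $\boldsymbol\theta$. Its response is $\mathbf v^{\mathsf T}M\mathbf v$, and its variance is $\mathbf v^{\mathsf T}M\mathbf v\,[1+O(N^{-1/3})]$. The Cramér–Rao inequality gives $F\ge[1-O(N^{-1/3})]M$. Furthermore,

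$$\frac MN\to W(\boldsymbol\theta)\equiv\sum_lf_l\,\frac{F_1(\phi_l)}{1-F_1(\phi_l)}\,\mathbf u_l\mathbf u_l^{\mathsf T} \tag{19}$$

uniformly, and $\overline W=\kappa U$ exactly. **Equation (15) is therefore asymptotically an equality for this state, for every pixel layout and rotation rate.**

We next show that this information can be extracted from a single image. Let $\phi_a$ be arbitrary. Let $\mathbf k_\Omega$ lie in a closed rectangle on which the map $\boldsymbol\theta\mapsto(\cos\phi_l)_l$ is one-to-one with a Jacobian of full rank. This excludes aliasing and the usual sign ambiguity. A known phase shear [17] can be added to move the rotation rates of interest into such a range.

First obtain $\boldsymbol\theta_0$ by a least-squares fit of $q_{m_l}$ to $\nu_l$ over this parameter set. Then make one correction, with all quantities on the right evaluated at $\boldsymbol\theta_0$:

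$$\boldsymbol\theta_{\rm est}=\boldsymbol\theta_0+M^{-1}\sum_lN_l\Lambda(m_l)\,\nabla m_l\,\zeta_l . \tag{20}$$

To find the error, let $\varepsilon$ be the vector of deviations $\nu_l-q_{m_l}$ at the true parameters. The fitted frequencies lie within $2\|\varepsilon\|$ of the true ones. The parameter set is compact, so the inverse of the fringe map is Lipschitz, and $|\boldsymbol\theta_0-\boldsymbol\theta|=O(\|\varepsilon\|)$ for all data. A Taylor expansion of Eq. (20) then gives

$$\boldsymbol\theta_{\rm est}-\boldsymbol\theta=M^{-1}\sum_lN_l\Lambda(m_l)\,\nabla m_l\,\zeta_l+O(\|\varepsilon\|^2),$$

where the sum is now evaluated at the true point.

The deviation in each pixel is $(\hat X-m_l)d$ plus an average of conditionally independent, centered, bounded variables. Equation (17) therefore implies $E\|\varepsilon\|^4=O(N^{-4/3})$, and the remainder is negligible in mean square. Uniformly over the parameter set,

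$$N\,E[(\boldsymbol\theta_{\rm est}-\boldsymbol\theta)(\boldsymbol\theta_{\rm est}-\boldsymbol\theta)^{\mathsf T}]\to W(\boldsymbol\theta)^{-1}. \tag{21}$$

Finally, let $\kappa_j$ be the Fourier coefficients of $F_1/(1-F_1)$. Then

$$W=\kappa U+\sum_{j\ne0}\kappa_je^{ij\phi_a}\sum_lf_l\,\mathbf u_l\mathbf u_l^{\mathsf T}e^{ij\mathbf k_\Omega\cdot\mathbf r_l}.$$

The oscillating sums vanish in the limit of many well-sampled fringes, which is also the limit used for Eq. (1). In that limit Eq. (21) meets Eq. (16) for all three parameters and every $\phi_a$. This establishes Eq. (2).

For a perfect readout, which Sec. 3 excludes, $E\|\varepsilon\|^2=O(N^{-4/3})$. The first fit alone then has an rms error $O(N^{-2/3})$ in all three parameters. This extends the scaling of Refs. [6,7] to both rotation components.

## 5. Sensitivity for finite contrast and atom loss

For the readout in Eq. (5), $I(m)=\eta c^2/(1-c^2m^2)$, so that

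$$\frac{F_1}{1-F_1}=\frac{\eta c^2\sin^2\phi}{1-c^2+(1-\eta)c^2\sin^2\phi}.$$

The phase average is elementary and gives

$$\kappa=\frac{\eta c^2}{1-\eta c^2}\left[1+\sqrt{\frac{1-c^2}{1-\eta c^2}}\,\right]^{-1}. \tag{22}$$

The first factor is the information available at mid-fringe. It reduces to the known dephasing and loss bounds [10,11] for $\eta=1$ and $c\to1$, respectively. The quantity in brackets is the exact cost of imaging at an unknown phase. It equals two for pure dephasing and tends to one for pure loss.

The best single-cycle sensitivities are

$$\Delta a^{-1}=k_tT^2\sqrt{\kappa N},\qquad \Delta\Omega^{-1}=k_tT\sigma_f\sqrt{\kappa N}. \tag{23}$$

For $\eta=1$ we have $\kappa=c^2/[2(1-c^2)]$, so the factor $c$ in Eq. (14) of Ref. [3] is replaced by $c/\sqrt{1-c^2}$. Equation (23) holds at any LMT order, with $c$ and $\eta$ evaluated at that order.

Finite squeezing connects this result to Eq. (1). Take $\eta=1$, $P\to1$, $V_x\to0$ and $V_y=\xi^2$. By Eq. (18), the population difference in a pixel has variance $N_l(1-c^2+c^2\xi^2\sin^2\phi_l)$. The least-squares fit of Ref. [3] weights it by $\sin\phi_l$. Propagating this variance to first order, with $\overline{\sin^2\phi}=1/2$ and $\overline{\sin^4\phi}=3/8$, gives

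$$\Delta\phi_a^2=\sigma_f^2\,\Delta k_\Omega^2=\frac{4(1-c^2)+3c^2\xi^2}{2Nc^2}. \tag{24}$$

This is Eq. (1) for $\xi=1$ and the ultimate limit for $\xi\to0$. **Table 1** compares the closed-form results.

**Table 1:** Information per atom, $1/(N\Delta\phi_a^2)$, for $\eta=1$ and many fringes. Here $w=\sqrt{1-c^2}$.

| Case | Expression | $c=0.5$ | $c=0.9$ | $c=0.99$ |
|---|---|---|---|---|
| Uncorrelated, least squares [3] | $2c^2/(4-c^2)$ | 0.133 | 0.508 | 0.649 |
| Uncorrelated, maximum likelihood | $1-w$ | 0.134 | 0.564 | 0.859 |
| One squeezed mode (Sec. 6; cf. [6]) | $(1-w)/w$ | 0.155 | 1.29 | 6.09 |
| **Optimum, Eq. (22)** | $c^2/(2w^2)$ | **0.167** | **2.13** | **24.6** |
| Earlier upper bound [10–12] | $c^2/w^2$ | 0.333 | 4.26 | 49.3 |

Relative to Eq. (1), the sensitivity improves by factors of 1.12, 2.05 and 6.16 at these three contrasts.

## 6. Imperfect registration between the entanglement and the pixels

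In a thermal cloud, the final pixel of an atom is not known when the entanglement is prepared. Suppose instead that the atoms are squeezed in separate cells, such as classes of transverse velocity, with a fraction $p_j$ in cell $j$. Each atom of that cell lands in pixel $l$ with probability $\pi_{jl}$, independently of its spin and of the other atoms. We assume that the readout errors do not depend on the cell.

We again take permutation-symmetric states with $P\to1$, $V_x\to0$ and $V_y=\xi^2$. We evaluate, by first-order error propagation, the ordinary maximum-likelihood fit. It sets to zero the sum

$$\mathbf Z=\sum_i\mathbf u_{l(i)}\,\partial_\phi\ln q_{\cos\phi}(\omega_i)\big|_{\phi=\phi_{l(i)}} .$$

The slope of this sum and the total of its single-atom variances both equal $N\mathcal F$, where $\mathcal F=\sum_lf_lF_1(\phi_l)\mathbf u_l\mathbf u_l^{\mathsf T}$.

After averaging over the outcome and the landing pixel, the term belonging to an atom of cell $j$ contains $-\mathbf z_j\sigma_y$, with $\mathbf z_j=\sum_l\pi_{jl}F_1(\phi_l)\mathbf u_l$. Two atoms in that cell have $\langle\sigma_y\sigma_y'\rangle=-(1-\xi^2)/(p_jN-1)$. Their correlations involving $\sigma_x$ are $o(1/N)$. The covariance of the estimate is therefore

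$$\frac1N\,\mathcal F^{-1}\Big[\mathcal F-(1-\xi^2)\sum_jp_j\mathbf z_j\mathbf z_j^{\mathsf T}\Big]\mathcal F^{-1}.$$

If each cell spans many fringes, $F_1$ can be replaced by $\overline{F_1}$, and

$$\Delta\phi_a^2=\frac1N\left[\frac1{\overline{F_1}}-(1-\xi^2)\right],\qquad \Delta k_x^2=\frac1{N\sigma_f^2}\left[\frac1{\overline{F_1}}-\beta(1-\xi^2)\right]. \tag{25}$$

Here $\beta=\sum_jp_j(\sum_l\pi_{jl}x_l)^2/\sigma_f^2$ is the fraction of the position variance that the cell label predicts. For the four velocity quadrants of a Gaussian point source, $\beta=2/\pi$. Coarse cells thus improve both sensitivities, although this fit yields at most $\overline{F_1}/(1-\overline{F_1})$ per atom.

For a single cell, $\beta=0$ and the rotation gain disappears. Apellaniz et al. [18] showed that the analogous noiseless gradient measurement is restricted to shot-noise scaling. The same restriction holds here for every spin state and estimator, as we now show for $\eta=1$.

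An atom whose pixel is independent of its spin has measurement operators $E_{l\omega}=f_l(1+c\omega X)/2$, with $X$ and $Y$ evaluated at $\phi_l$. They satisfy $\partial_{k_x}E_{l\omega}=\{E_{l\omega},K_{l\omega}\}$, where $K_{l\omega}=c\omega x_lY/2$. For a list $o$ of the outcomes of all atoms, let $E_o$ be the product of the $E$'s and $K_o$ the sum of the $K$'s. The Cauchy–Schwarz inequality gives

$$F_{xx}=\sum_o\frac{(2\,\mathrm{Re}\langle E_oK_o\rangle)^2}{\langle E_o\rangle}\le4\sum_o\langle K_oE_oK_o\rangle=Nc^2\sigma_f^2 . \tag{26}$$

In the last step, each atom contributes $\sum_{l\omega}KEK=c^2\sigma_f^2/4$. The terms involving two different atoms vanish because $\sum_{l\omega}EK=(ic^2/2)\,\sigma_z\sum_lf_lx_l=0$. Rotation sensing below shot noise therefore requires the spin state to be correlated with the transverse motion.

## 7. Discussion and Conclusion

We have determined the optimal sensitivity of a PSI image over all entangled states and all estimators, for an unknown acceleration phase and many atoms per pixel. Independent squeezing in each pixel attains the limit, so entanglement between pixels brings no further gain at leading order. At high contrast the improvement over uncorrelated atoms is large. At the contrast $c=0.5$ considered in Ref. [3], the bound shows that entanglement can improve the sensitivity by only 12%.

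The result is asymptotic, and our explicit state approaches it slowly, with a residual squeezing variance of order $N_l^{-1/3}$. The bound assumes calibrated, independent errors and a counting detector. It does not cover detectors that distinguish individual atoms within a pixel, adaptive readout, or entangling operations just before detection. Phase errors caused by the finite source size are included only insofar as they act as independent dephasing. We have not designed an apparatus for preparing the required states. Equation (25) suggests that a few velocity-resolved squeezed groups would be a useful first step.

## Appendix

We first prove the operator bound used in Eq. (15). For a pixel of $n$ atoms, let $R=(\Sigma_x+i\Sigma_y)/n$. Then

$$\hat X=\frac{e^{-i\phi}R+e^{i\phi}R^\dagger}{2},\qquad \hat Y=\frac{e^{-i\phi}R-e^{i\phi}R^\dagger}{2i}.$$

The angular momentum algebra gives $\|R\|\le1+1/n$ and $\|[R,R^\dagger]\|\le4/n$ on the full $n$-atom space. For a continuous function $p$, define

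$$\Gamma_p(r^2)=\overline{r^2\sin^2\!\phi\;p(r\cos\phi)} .$$

Fix $\delta>0$, and choose a polynomial $p$ with $\Lambda\le p\le\Lambda+\delta$ on $[-1,1]$. This interval contains the spectrum of $\hat X$, so $\hat Y\Lambda(\hat X)\hat Y\le\hat Yp(\hat X)\hat Y$.

The operator on the right is a finite sum of products of $R$ and $R^\dagger$. The phase average retains only products containing equally many of each. Reordering such a product into a power of $R^\dagger R$ changes it by $O(1/n)$ in norm. The coefficients are then the same as for commuting variables, so

$$\overline{\hat Y\Lambda(\hat X)\hat Y}\le\Gamma_p(R^\dagger R)+O(1/n). \tag{A1}$$

By Eq. (7), $b^2\Lambda(m)=\max_hb^2D(h)^2/Q_m(h)$. Each function in this maximum is a square divided by a positive affine function, and is therefore jointly convex in $(m,b)$. It follows that $\Gamma_\Lambda(r^2)$ is convex in $r$ on $[0,1]$. It equals $0$ at $r=0$ and $\kappa$ at $r=1$, so it never exceeds $\kappa$.

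Hence $\Gamma_p\le\kappa+\delta$ on $[0,1]$. The spectrum of $R^\dagger R$ extends beyond this interval by only $O(1/n)$. The right side of Eq. (A1) is thus at most $\kappa+\delta+O(1/n)$. Since $\delta$ is arbitrary, the bound follows.

We next construct a state satisfying Eq. (17). Let $|t\rangle$ be the symmetric state with $t$ atoms flipped from $+x$. With suitable phases,

$$\Sigma_x|t\rangle=(n-2t)|t\rangle,\qquad \Sigma_y|t\rangle=b_t|t+1\rangle+b_{t-1}|t-1\rangle,\qquad b_t=\sqrt{(t+1)(n-t)} .$$

For $n\ge8$, set $J=\lfloor n^{1/3}\rfloor$, $a_0=1$ and $a_{r+1}=a_rb_{2r}/b_{2r+1}$. Define the unnormalized state

$$|\psi\rangle=\sum_{r=0}^{J-1}(-1)^ra_r\left(1-\frac rJ\right)|2r\rangle . \tag{A2}$$

The recursion for $a_r$ gives

$$\Sigma_y|\psi\rangle=\frac1J\sum_{r=0}^{J-1}(-1)^ra_rb_{2r}\,|2r+1\rangle .$$

Since $4J\le n$, the $b_t$ are nondecreasing over the range used, and so the $a_r$ are nonincreasing. Using $b_{2r}^2\le(2r+1)n$ and Chebyshev's sum inequality, we find

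$$\|\Sigma_y\psi\|^2\le\frac nJ\sum_ra_r^2,\qquad \|\psi\|^2\ge\frac13\sum_ra_r^2 . \tag{A3}$$

Only even $t$ occurs in $|\psi\rangle$, so $\langle\Sigma_y\rangle$ and the covariance of $\Sigma_x$ with $\Sigma_y$ vanish. Equation (A3) gives $V_y\le3/J\le6n^{-1/3}$. Since $t<2J$, we also have $P\ge1-4J/n$ and $V_x\le4J^2/n\le4n^{-1/3}$.

Finally, on states with $t\le2J$, the operator $n(\hat X-\langle\hat X\rangle)$ has norm at most $4J+2\sqrt{n(2J+1)}$. One application to $|\psi\rangle$ stays within this subspace. The fourth central moment of $\hat X$ is therefore $O(J^2/n^2)=O(n^{-4/3})$, which completes the proof of Eq. (17).
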